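\documentclass[pra,reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\usepackage{float}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Approximation schemes to solve atom reconfiguration problems: the dissection-ordering and exchange-ordering algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Defect-free configurations of atoms are assembled in arrays of optical traps by transfer and displacement operations, each of which risks losing an atom.
The assignment-rerouting-ordering (aro) algorithm minimizes the number of displacement operations and displaces each atom at most once, but it reduces the number of transfer operations only heuristically. Its total number of control operations can approach three times the minimum.
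In this work, we replace this heuristic by approximation schemes.
On grids, the dissection-ordering algorithm comes within a factor $1+\varepsilon$ of the minimum total number of control operations in polynomial time, for any target configuration and any surplus of atoms. Exact minimization is \textsf{NP}-hard.
On planar graphs, the exchange-ordering algorithm comes within a factor $1+\varepsilon$ of the minimum number of transfer operations, improving on the ratio 3 of C\u{a}linescu, Dumitrescu, and Pach. It runs in polynomial time if there is no surplus or if the target is compact, and a quasi-polynomial variant covers all other instances.
Both algorithms displace each atom at most once. They use an ordering subroutine that runs in time $\mathcal{O}(m\log n+n^2)$ on any edge-weighted graph with $n$ vertices and $m$ edges.
Our results provide references of provable quality against which to benchmark faster heuristics.
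\end{abstract}

\maketitle

\section{Introduction}

Atoms loaded at random into an array of optical traps can be rearranged into a prescribed configuration using movable traps~\cite{Endres2016,Barredo2016}. The rearrangement consists of transfer operations, which extract and implant atoms, and displacement operations, which carry them between neighboring traps. Both can fail, so a good control protocol must be economical in both.

The assignment-rerouting-ordering (aro) algorithm of El Sabeh \emph{et al.}~\cite{ElSabeh2023} minimizes the number of displacement operations and displaces each atom at most once. Its central theorem converts any valid path system into a cycle-free, ordered one of no greater weight. The conversion takes time $\mathcal{O}(n^{c+6}m)$ on graphs of total edge weight $\mathcal{O}(n^c)$. On unweighted grids the algorithm takes time $\mathcal{O}(n^8)$, which Afiouni \emph{et al.}~\cite{Afiouni2025} lowered to $\mathcal{O}(n^4)$. Subsequent work has also studied labeled atoms~\cite{Bousquet2026}.

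Two gaps remain. The first concerns the total number of control operations. The aro algorithm can exceed its minimum by a factor approaching 3, and Cimring \emph{et al.}~\cite{Cimring2023} pointed out the lack of approximation algorithms designed for such mixed objectives, even on grids. The second concerns the number of transfer operations, for which the aro algorithm has no constant approximation ratio. Minimizing this number is \textsf{NP}-hard on grids~\cite{Calinescu2008}. To our knowledge, the best ratio known in the absence of surplus atoms is still the ratio 3 of C\u{a}linescu, Dumitrescu, and Pach~\cite{Calinescu2008}, even on grids.

In this paper, we obtain the ratio $1+\varepsilon$ for both objectives. The \emph{dissection-ordering algorithm} handles any fixed linear combination of displacement and transfer operations on grids (Theorem~\ref{thm:dissection}). The \emph{exchange-ordering algorithm} handles transfer operations alone on all planar graphs (Theorem~\ref{thm:exchange}). Each computes a flow and passes it to an ordering subroutine, which also gives the theorem of Ref.~\cite{ElSabeh2023} with a much smaller running time (Theorem~\ref{thm:ordering}). All three procedures are deterministic.

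Our methods build on earlier ones. The ordering subroutine is elementary: it combines dynamic trees~\cite{Sleator1983} with the scheduling of paths along an acyclic orientation, due to Yu and LaValle~\cite{Yu2012}. The dissection subroutine follows Arora~\cite{Arora1998} and Mitchell~\cite{Mitchell1999}. We keep its table polynomial by using the classical fact that functions of bounded variation have short approximate descriptions~\cite{Birman1967}. A restriction to polynomially many flows per cell also appears in recent work on vehicle routing~\cite{Friggstad2026}.

The problem of minimizing transfer operations is related to Steiner forests in Refs.~\cite{Calinescu2008,Cooper2021}. It is a vertex-weighted form of point-to-point connection~\cite{Goemans1995,Friggstad2025}. For this problem we use the clustering of Bateni, Hajiaghayi, and Marx~\cite{Bateni2011}, a recurrence in the style of Erickson, Monma, and Veinott~\cite{Erickson1987}, and an analysis of local search by planar partitions in the spirit of Ref.~\cite{CohenAddad2019}.

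The paper proceeds as follows. We express atom reconfiguration problems in terms of flows (Sec.~\ref{sec:problem}) and present the subroutines with their guarantees (Sec.~\ref{sec:algorithms}). We then compare with the aro algorithm analytically, without loss (Sec.~\ref{sec:lossless}) and with loss (Sec.~\ref{sec:loss}). The proofs are in the appendices (App.~\ref{app:ordering}~--~\ref{app:separation}).

\section{Atom reconfiguration problems}\label{sec:problem}

\subsection{Atom reconfiguration problems on graphs}

The trap array is a connected simple graph $G$ with $n$ vertices, $m$ edges, and positive edge weights $w$. Grids are rectangular and have unit weights. Indistinguishable tokens initially occupy a set $S$ and must end up covering a set $T$, where $|S|\geq|T|$. We call the vertices of $\Omega=S\cap T$ \emph{obstacles}, the vertices of $T\setminus S$ \emph{vacancies}, and the tokens on $S\setminus T$ \emph{spare}. The number of vacancies is $k\geq1$.

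A \emph{move} carries one token along a path that contains no other token. A \emph{protocol} is a sequence of moves after which $T$ is covered. We write $N_\nu$ for the total weight of its paths and $M$ for its number of moves, so that it performs $N_\alpha=2M$ transfer operations. For $\lambda\geq0$, its cost is
\[
C_\lambda=N_\nu+\lambda M .
\]
On a grid, $C_2=N_\nu+N_\alpha$ is the total number of control operations, the metric $N_T$ of Ref.~\cite{ElSabeh2023}.

A protocol is \emph{ordered} if it moves each token at most once and the edges of its paths form a forest. A collection of paths is a \emph{valid path system} if one can cover $T$ by taking the paths in some order and, for each, relocating a token from its first to its last vertex, ignoring obstructions in between.

\subsection{Flows as solutions to atom reconfiguration problems}

A \emph{flow} $f$ assigns integers $f(u,v)=-f(v,u)$ to the edges. Its \emph{divergence} is $\partial f(v)=\sum_u f(v,u)$, and it is a \emph{circulation} if $\partial f=0$. Its weight is $\|f\|=\sum_e w(e)|f(e)|$, and its \emph{support} $\supp f$ consists of the edges with nonzero value. A \emph{forest flow} is a flow whose support is a forest.

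A flow \emph{touches} the endpoints of the edges in its support, and $\omega(f)$ denotes the number of obstacles it touches. Note that $\omega(f+g)\leq\omega(f)+\omega(g)$. A flow is \emph{valid} if its divergence is $-1$ on $T\setminus S$, is $0$ or $1$ on $S\setminus T$, and is $0$ elsewhere. The next lemma, proved in App.~\ref{app:ordering}, lets us optimize over flows.

\begin{lemma}\label{lem:flows}
(a) For every protocol there is a valid forest flow $f$ with $\|f\|\leq N_\nu$ such that the protocol displaces at least $k+\omega(f)$ tokens.
(b) From any valid flow $f$ we can compute, in polynomial time, an ordered protocol with $N_\nu\leq\|f\|$ and $M\leq k+\omega(f)$.
\end{lemma}

In particular, the minimum number of moves $M^\star$ equals the minimum number of displaced tokens. It also equals $k+\omega^\star$, where $\omega^\star$ is the minimum of $\omega$ over valid flows.

\section{The dissection-ordering and exchange-ordering algorithms}\label{sec:algorithms}

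Each algorithm has two stages. The dissection subroutine (Sec.~\ref{sec:dissection}) or the exchange subroutine (Sec.~\ref{sec:exchange}) first selects a valid flow, taking the place of assignment and rerouting. The ordering subroutine (Sec.~\ref{sec:ordering}) then turns this flow into moves.

\subsection{Ordering subroutine}\label{sec:ordering}

Because tokens are indistinguishable, only the net flow of a path system matters. The ordering subroutine discards the individual paths, cancels the cycles of the flow, and extracts new paths in an executable order.

\begin{theorem}\label{thm:ordering}
On any positively edge-weighted graph, a valid path system can be transformed in time $\mathcal{O}(m\log n+n^2)$ into an ordered protocol that has no greater weight and uses no new edge. If the weights are uniform and the given paths have $L$ edges in total, the time is $\mathcal{O}(m\log n+L)$.
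\end{theorem}

Since each token moves at most once and no move is obstructed, the order of execution is a topological order of the dependency graph of Ref.~\cite{ElSabeh2023}. Theorem~\ref{thm:ordering} thus contains Theorem~1 of that paper, with no restriction on the weights. A valid flow of minimum weight on a grid can be found in randomized time $n^{1+o(1)}$~\cite{Chen2022}. A distance-minimizing ordered protocol can therefore be written down in time $n^{1+o(1)}+\mathcal{O}(N_\nu)$.

\subsection{Dissection subroutine}\label{sec:dissection}

The dissection subroutine cuts the grid recursively into rectangles and tabulates the best flow inside each rectangle for given flows across its sides. A side may be crossed at $\Theta(\log n)$ essentially different places, each by a large amount. Listing these amounts would take $\Theta(\log^2 n)$ bits and give a table of quasi-polynomial size. We instead record the \emph{cumulative} flow along the side, rounded to a unit proportional to the traffic across it, which takes $\mathcal{O}(\log n)$ bits. The rounding is realized by adding circulations, so every vacancy is still filled exactly.

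\begin{theorem}\label{thm:dissection}
Let $G$ be a grid, let $|S|\geq|T|$, and let $0<\eta\leq1$. In time $n^{\mathcal{O}(1/\eta)}$ we can compute a list of ordered protocols with the following property. For every protocol with displacement $N_\nu$ and $M$ moves, the list contains one with displacement at most $(1+\eta)N_\nu$ and at most $M+\eta N_\nu$ moves.

Consequently, for $\lambda\geq0$ and $0<\varepsilon\leq1$, an ordered protocol whose cost $C_\lambda$ is at most $1+\varepsilon$ times the minimum can be computed in time $n^{\mathcal{O}((1+\lambda)/\varepsilon)}$.
\end{theorem}

The second statement follows from the first with $\eta=\varepsilon/(1+\lambda)$. The first is proved in App.~\ref{app:dissection}.

\subsection{Exchange subroutine}\label{sec:exchange}

When only transfer operations count, displacement cannot pay for the rounding, and we need a different method. The exchange subroutine (Alg.~\ref{alg:exchange}) is a local search. In each step it fixes a tree $Z$ containing the current solution and competes against every flow whose support, together with $Z$, forms a plane graph in which all faces are close to one another. Such a flow may differ from the current one on arbitrarily many edges.

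A \emph{reservoir} is a component of $G-\Omega$ that contains more tokens than vacancies.

\begin{theorem}\label{thm:exchange}
Let $G$ be planar and let $0<\varepsilon\leq1$. An ordered protocol with at most $(1+\varepsilon)M^\star$ moves can be computed
\begin{enumerate}
\item[(i)] in time $n^{\mathcal{O}(1/\varepsilon^2)}$ if $|S|=|T|$, and in time $n^{r+\mathcal{O}(1/\varepsilon^2)}$ if there is a surplus and there are $r$ reservoirs;
\item[(ii)] in time $n^{\mathcal{O}(\log^2 n/\varepsilon)}$ in all cases.
\end{enumerate}
\end{theorem}

Every reservoir contains a component of $G-T$. Hence $r\leq2$ for a rectangular target in a grid, which includes the compact targets benchmarked in Refs.~\cite{ElSabeh2023,Cimring2023}. Part (i) is proved in App.~\ref{app:exchange}. Part (ii) uses a separate recursion, given in App.~\ref{app:separation}.

\begin{algorithm}[H]
\caption{-- The exchange-ordering algorithm}\label{alg:exchange}
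\begin{algorithmic}[1]
\Require A planar graph $G$, sets $S$ and $T$, and an accuracy $\varepsilon$.
\State For each choice of how many tokens every reservoir leaves unused, run the next two steps ($n^r$ choices at most).
\State Compute a 3-approximate flow and group its components into clusters ($n^{\mathcal{O}(1)}$).
\State In each cluster, improve the flow by exchanges until no improvement is found ($n^{\mathcal{O}(1/\varepsilon^2)}$).
\State Apply the ordering subroutine to the best total flow obtained ($\mathcal{O}(n^2)$).
\end{algorithmic}
\end{algorithm}

\section{Quantifying performance in the absence of loss}\label{sec:lossless}

On a grid every move has length at least one, so a distance-minimizing protocol has cost $C_\lambda$ at most $1+\lambda$ times the minimum. This ratio is tight. Consider the $(q+2)\times2$ grid with
\[
S=\{(0,0),\dots,(q,0)\},\quad T=\{(1,0),\dots,(q+1,0)\}.
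\]
The only valid flow of minimum weight runs along the bottom row and touches all $q$ obstacles. By Lemma~\ref{lem:flows}, every distance-minimizing protocol has $M\geq q+1$ and $C_\lambda\geq(1+\lambda)(q+1)$. A single move through the top row has $M=1$ and $C_\lambda=q+3+\lambda$.

The worst-case ratio of the aro algorithm is therefore $3$ for control operations and unbounded for transfer operations. No other choice of subroutines can change this while displacement is minimized exactly. Theorems~\ref{thm:dissection} and~\ref{thm:exchange} reduce both ratios to $1+\varepsilon$.

Unless $\textsf{P}=\textsf{NP}$, the $\varepsilon$ cannot be removed. For transfer operations this is shown in Ref.~\cite{Calinescu2008}. For control operations we prove it in App.~\ref{app:hardness}.

\begin{theorem}\label{thm:hardness}
Minimizing $C_2$ on grids is \textsf{NP}-hard, even if $|S|=|T|$.
\end{theorem}

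Since the minimum is a polynomially bounded integer, this also excludes a running time polynomial in both $n$ and $1/\varepsilon$, unless $\textsf{P}=\textsf{NP}$.

\section{Quantifying performance in the presence of loss}\label{sec:loss}

Suppose that displacement and transfer operations succeed independently with fixed probabilities $p_\nu,p_\alpha\in(0,1)$. All operations of a protocol on a grid then succeed with probability
\[
P=p_\nu^{N_\nu}p_\alpha^{2M}=p_\nu^{C_\lambda},\qquad \lambda=\frac{2\ln p_\alpha}{\ln p_\nu}.
\]
Let $P^\star$ be the largest value of $P$ over all protocols. The dissection-ordering algorithm achieves $P\geq(P^\star)^{1+\varepsilon}$ in polynomial time. For the aro algorithm the best possible exponent is $1+\lambda$, which equals $3$ for the parameters $p_\nu=p_\alpha$ of Ref.~\cite{ElSabeh2023}.

This guarantee concerns one reconfiguration cycle with sequential moves. It does not account for batching, or for the repair of losses in later cycles.

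\section{Conclusion}

We have given approximation schemes for the total number of control operations on grids and for the number of transfer operations on planar graphs, while displacing each atom at most once. The guarantees hold in the worst case. We have run no simulations, and the exponents of the two schemes are too large for real-time use.

Two questions remain open. One is whether Theorem~\ref{thm:exchange} holds in polynomial time with arbitrarily many reservoirs. The other is whether the running time in Theorem~\ref{thm:dissection} can be made independent of $\lambda$.

\appendix

\section{Ordering subroutine}\label{app:ordering}

Given a valid path system or a protocol, let $f$ be the sum of the unit flows along its paths. The weight of $f$ is at most that of the paths, and $\partial f=\mathbf{1}_S-\mathbf{1}_{S'}$ for the final configuration $S'\supseteq T$. Every valid flow also has a divergence of this form. We process such a flow in three steps, none of which increases its weight or enlarges its support.

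\subsection{Step 1 -- Break cycles}

\begin{lemma}\label{lem:forest}
Any flow can be transformed in time $\mathcal{O}(m\log n)$ into a forest flow with the same divergence and no greater weight, supported within the original support.
\end{lemma}

\begin{proof}
Orient each edge of the support along its flow, and insert the resulting arcs one at a time into an initially empty forest. Suppose an arc closes a cycle. Pushing one unit around the cycle changes $\|f\|$ by the weight of the arcs that agree with the direction of the push, minus the weight of those that oppose it. Choose a direction for which this change is at most zero. Since weights are positive, some arc opposes it. Push the smallest value carried by an opposing arc, and delete one arc that now carries zero.

Each insertion needs a constant number of link, cut, re-rooting, path-sum, path-minimum, and path-addition operations, with the aggregates kept separately for the two arc directions. Dynamic trees perform each in amortized time $\mathcal{O}(\log n)$~\cite{Sleator1983}.
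\end{proof}

\subsection{Step 2 -- Trim flow}

From a vertex with inflow, we can follow arcs carrying flow backward until we reach a vertex of positive divergence. Indeed, a vertex with outflow and nonpositive divergence has inflow, and the support has no cycle. To \emph{trim} at a vertex is to subtract one unit along such a path.

First trim once at each vertex of $S'\setminus(S\cup T)$, which makes $f$ valid. Then, while some vertex of $S\setminus T$ has divergence $0$ and positive inflow, trim at that vertex. Its divergence becomes $1$ and that of another vertex of $S\setminus T$ becomes $0$, so $f$ stays valid. At the end the following invariant holds:

\smallskip
$(\ast)$ $f$ is a valid forest flow for the current configuration, and every occupied vertex it touches either lies in $T$ or has divergence $1$.

\subsection{Step 3 -- Extract moves}

While $f\neq0$, choose a vertex $t$ with inflow and no outflow. By $(\ast)$, it is an empty vertex of $T$ with inflow exactly $1$. Follow the flow backward from $t$ to the first occupied vertex $u$, which exists because empty vertices have nonpositive divergence. Move the token from $u$ to $t$ along this unobstructed path, and subtract one unit of flow along it.

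If $u\in T$, then $u$ is now empty and has divergence $-1$. Otherwise it is empty and has divergence $0$. In both cases $(\ast)$ is preserved. The vertex $t$ is no longer touched, so its token never moves again. When $f=0$, validity implies that $T$ is covered.

\begin{proof}[Proof of Theorem~\ref{thm:ordering} and Lemma~\ref{lem:flows}]
The protocol is ordered and has the weight of the trimmed flow. Its moves end on distinct vertices, each of which is a vacancy or a touched obstacle. This gives Lemma~\ref{lem:flows}(b).

Using work lists, Steps 2 and 3 take time linear in $m+\sum_e|f(e)|$. After Step 1 the flow is a sum of at most $n$ paths, so this sum is at most $n^2$. For uniform weights it is also at most $L$. Forming the initial flow takes time $\mathcal{O}(m+L)$ with $L\leq n^2$. This gives Theorem~\ref{thm:ordering}.

For Lemma~\ref{lem:flows}(a), apply Steps 1 and 2 to the flow of the protocol. Every obstacle touched by the result lies on the path of some move, so its original token was displaced. Moreover, at most $|S|-|T|$ tokens end outside $T$, so at least $|S\setminus T|-(|S|-|T|)=k$ spare tokens were displaced.
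\end{proof}

\section{Dissection subroutine}\label{app:dissection}

Set $d=\lceil\log_{4/3}n\rceil$ and $q=\lceil48d/\eta\rceil$. Consider a rectangle $R$ with $W$ columns and $H$ rows, where $W\geq H$ and $W\geq2$. If $H>W$, exchange the two directions. A \emph{cut} of $R$ consists of the $H$ edges between its columns $c$ and $c+1$, for an integer $c\in[W/4,3W/4]$. There are at least $\lfloor W/2\rfloor\geq W/3$ cuts, and each splits $R$ into two rectangles with at most $3/4$ of its vertices. A \emph{dissection} applies cuts recursively until only single vertices remain. Its depth is at most $d$.

\subsection{Step 1 -- Quantize one cut}

The \emph{profile} of a flow on a cut is the sequence $s_0=0,s_1,\dots,s_H$, where $s_i$ is the net flow from left to right through the first $i$ edges. Its \emph{variation} is $X=\sum_i|s_i-s_{i-1}|$, which is the weight of the flow on the cut.

Let $\kappa=\lceil H/q\rceil$. A profile is \emph{quantized} if $|s_H|\leq2n^2$ and there are integers $1\leq u\leq2n^2$ and $y_0=0,y_1,\dots,y_{q-1}$ such that
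\[
s_i=u\,y_{\lfloor i/\kappa\rfloor}\ \ (0\leq i<H),\qquad \sum_j|y_j-y_{j-1}|\leq2q .
\]
There are at most $2^q\binom{3q}{q}\leq16^q$ choices of $y$. Each cut therefore has $n^{\mathcal{O}(1/\eta)}$ quantized profiles.

\begin{lemma}\label{lem:round}
For every profile $s$ of variation $X\leq2n^2$, there is a quantized profile $s'$ with $s'_H=s_H$ and $\sum_i|s_i-s'_i|\leq2XH/q$.
\end{lemma}

\begin{proof}
Take $u=\max(1,\lceil X/q\rceil)$ and $y_j=\lfloor s_{j\kappa}/u\rfloor$ for $j\kappa<H$, repeating the last value for larger $j$. Then $\sum_j|y_j-y_{j-1}|\leq X/u+q\leq2q$.

Consider the block of indices $i<H$ with $\lfloor i/\kappa\rfloor=j$. Replacing $s_i$ by $s_{j\kappa}$ changes at most $\kappa-1\leq H/q$ entries, each by at most the variation within the block. Over all blocks, this contributes at most $XH/q$. Replacing $s_{j\kappa}$ by $uy_j$ then changes each of the $H$ entries by at most $u-1\leq X/q$.
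\end{proof}

\subsection{Step 2 -- Quantize a dissection}

\begin{lemma}\label{lem:structure}
For every valid forest flow $f$, there are a valid flow $f'$ and a dissection such that $f'$ has a quantized profile on each of its cuts, and
\[
\|f'\|\leq(1+\eta)\|f\|,\qquad \omega(f')\leq\omega(f)+\eta\|f\| .
\]
\end{lemma}

\begin{proof}
We work from the top down, in at most $d$ rounds. In each round, we treat every current rectangle $R$ with at least two vertices. Let $F_R$ be the weight of the current flow on the edges inside $R$. The cuts of $R$ are edge-disjoint, so one of them has variation $X\leq3F_R/W$. Choose that cut, and let $s'$ be given by Lemma~\ref{lem:round}.

A circulation around the unit square between the $i$th and $(i+1)$th edges of the cut changes $s_i$ and no other entry of the profile. We can thus turn $s$ into $s'$ by adding a circulation of weight at most
\[
4\sum_i|s_i-s_i'|\leq\frac{8XH}{q}\leq\frac{24F_R}{q}.
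\]
This circulation lies inside $R$, so it leaves all earlier cuts unchanged.

The rectangles of one round are disjoint, so a round changes the flow by at most $24/q$ times its current weight. The total change therefore has weight at most
\[
\bigl((1+24/q)^d-1\bigr)\|f\|\leq(e^{\eta/2}-1)\|f\|\leq\eta\|f\|.
\]
Since $\|f\|\leq n^2$, the current weight never exceeds $2n^2$, as Lemma~\ref{lem:round} requires.

Finally, $f'-f$ is a circulation, so $f'$ is valid. The support of a circulation has no vertex of degree one, so $f'-f$ touches at most $\|f'-f\|\leq\eta\|f\|$ vertices.
\end{proof}

\subsection{Step 3 -- Find the best quantized flow}

\begin{proof}[Proof of Theorem~\ref{thm:dissection}]
A \emph{state} consists of a rectangle $R$, an integer $0\leq\mu\leq n$, and flow values on the edges leaving $R$. On each side of $R$ that is not on the border of the grid, these values must be the restriction of a flow with quantized profile on some cut containing that side. There are polynomially many rectangles and cuts, and four sides, so there are $n^{\mathcal{O}(1/\eta)}$ states.

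For each state we compute the minimum weight of a flow on the edges inside $R$ that has quantized profiles on all cuts of some dissection of $R$ and that, together with the prescribed values, satisfies the validity conditions on $R$ and touches exactly $\mu$ obstacles of $R$. For a single vertex this is a direct check. Otherwise we minimize over a cut of $R$, a quantized profile on it, and a splitting $\mu=\mu_1+\mu_2$, adding the variation of the profile to the values of the two halves. Each side of a half is either the new cut or part of a side of $R$, so both halves are again states.

For the whole grid we obtain at most one valid flow for each $\mu$, and we apply Lemma~\ref{lem:flows}(b) to each. By Lemmas~\ref{lem:flows}(a) and~\ref{lem:structure}, the resulting list has the stated property.
\end{proof}

\section{Hardness of minimizing control operations}\label{app:hardness}

\begin{proof}[Proof of Theorem~\ref{thm:hardness}]
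We reduce from the rectilinear Steiner arborescence problem. Given distinct nonzero points $p_1,\dots,p_j\in\{0,\dots,\Lambda\}^2$, it asks for the minimum length $L^\star$ of a rectilinear network containing a monotone path from the origin to each point. An optimal network exists on the integer lattice~\cite{Rao1992}, and the problem is \textsf{NP}-hard for polynomially bounded $\Lambda$~\cite{Shi2005}.

Let $D=\sum_i\|p_i\|_1\geq L^\star$, $R=2D+1$, $k=jR$, and $A=RD+2L^\star$. For an integer $\sigma>k$, take the grid on $\{0,\dots,\sigma\Lambda+k\}^2$. Place a horizontal run of $k$ spare tokens starting at the origin, and a horizontal run of $R$ vacancies starting at each $\sigma p_i$. All other vertices are obstacles. By Lemma~\ref{lem:flows}, the minimum cost $C^\star$ is the minimum of $\|f\|+2k+2\omega(f)$ over valid flows.

Sending $R$ units along each path of a scaled optimal network, and distributing them along the runs, gives
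\[
C^\star\leq\sigma A+2k^2+2k .
\]

Conversely, let $f$ be an optimal forest flow. Its support has at most $\omega(f)+2k$ edges, so $\|f\|+2|\supp f|\leq C^\star+2k$. Choose $\theta\in\{0,\dots,\sigma-k-1\}$ uniformly, and apply $x\mapsto\lfloor(x+\theta)/\sigma\rfloor$ to both coordinates. Each run is mapped to its original point. Each edge is mapped to an edge with probability at most $1/(\sigma-k)$, and to a point otherwise. For some $\theta$, the image $\bar f$ of $f$ thus satisfies
\[
\|\bar f\|+2|\supp\bar f|\leq\frac{C^\star+2k}{\sigma-k}.
\]

By Lemma~\ref{lem:forest} we may assume that $\bar f$ is a forest flow. Its divergences are multiples of $R$, and hence so are its values. It therefore decomposes without cancellation into $j$ paths, carrying $R$ units from the origin to each $p_i$. If all these paths are monotone, the left side above is at least $RD+2L^\star=A$. Otherwise it is at least $R(D+1)>A$.

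Hence $C^\star\geq(\sigma-k)A-2k$. For a polynomially large $\sigma$, the integer nearest to $C^\star/\sigma$ is $A$, which determines $L^\star$.
\end{proof}

\section{Exchange subroutine}\label{app:exchange}

We fix a plane embedding of $G$ and use the following published results.

\begin{enumerate}
\item[(F1)] If $|S|=|T|$, a protocol with at most $3M^\star$ moves can be computed in polynomial time~\cite{Calinescu2008}.
\item[(F2)] Given a graph with nonnegative edge lengths and vertex potentials $\phi$, one can compute in polynomial time a subgraph $Y$ of length at most $2\sum_v\phi_v$ with the following property. For every subgraph $J$ there is a vertex set $Q$, of total potential at most the length of $J$, such that any two vertices outside $Q$ that are connected in $J$ are connected in $Y$~\cite{Bateni2011}.
\item[(F3)] There is a constant $c$ with the following property. For every integer $p\geq1$, the vertices of a planar graph with nonnegative edge costs can be partitioned so that any two vertices of the same part are joined in the graph by a path of at most $cp$ edges, and the edges between different parts carry at most a fraction $1/p$ of the total cost~\cite{Klein1993}.
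\item[(F4)] A $j$-outerplanar graph has treewidth at most $3j-1$~\cite{Bodlaender1998}, and hence branchwidth at most $3j$~\cite{Robertson1991}.
\end{enumerate}

\subsection{Step 1 -- Remove the surplus}

Let $X$ be the set of obstacles touched by a valid flow with $\omega=\omega^\star$. Each component of $G-(\Omega\setminus X)$ has at least as many spare tokens as vacancies, and its excess is at most the total excess of the reservoirs it contains. We can therefore make every such component exactly balanced by ignoring some tokens in reservoirs. Only the number ignored in each reservoir matters.

We try all choices of these numbers that sum to $|S|-|T|$, of which there are at most $n^r$, and we analyze the correct one. Let $b$ be $1$ on the remaining spare tokens, $-1$ on the vacancies, and $0$ elsewhere. Every flow with divergence $b$ is valid, and the minimum of $\omega$ over these flows is still $\omega^\star$. We call the $2k$ vertices with $b\neq0$ \emph{terminals}.

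Let the \emph{length} $\ell(e)$ of an edge be the number of its endpoints that are obstacles. Suppose the divergence of a forest flow $f$ is nonzero at $\tau$ vertices, none of which is an obstacle. Then
\begin{equation}\label{eq:length}
\ell(\supp f)\leq2\omega(f)+\tau .
\end{equation}
Indeed, the left side is the sum of the degrees of the touched obstacles. Every leaf is among the $\tau$ vertices, and in a forest the sum of $\deg(v)-2$ over vertices of degree at least two is at most the number of leaves.

\subsection{Step 2 -- Cluster the terminals}

By (F1) and Lemma~\ref{lem:flows}, we can compute a forest flow $g^0$ with divergence $b$ and $k+\omega(g^0)\leq3M^\star$. Set $\delta=\varepsilon/8$.

\begin{lemma}\label{lem:cluster}
We can compute in polynomial time vertex-disjoint connected subgraphs $Y_1,Y_2,\dots$ that together contain $\supp g^0$ and satisfy
\[
\sum_i\ell(Y_i)\leq\frac{12M^\star}{\delta},\qquad \sum_i\omega_i^\star\leq\omega^\star+4\delta M^\star .
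\]
Here $\omega_i^\star$ is the minimum of $\omega$ over flows in $G$ whose divergence is $b_i$, the restriction of $b$ to $Y_i$.
\end{lemma}

\begin{proof}
For each component $K$ of $\supp g^0$, let $g_K$ be the restriction of $g^0$ to $K$. Contract $K$ to a vertex of potential $\omega(g_K)/\delta$, and give all other vertices potential $0$. Apply (F2), undo the contractions, and add $\supp g^0$ to $Y$. Let the $Y_i$ be the resulting components that contain terminals. By Eq.~\eqref{eq:length}, their total length is at most $6M^\star/\delta+6M^\star\leq12M^\star/\delta$.

Let $f^\star$ be an optimal forest flow with divergence $b$, and let $J$ be the image of its support in the contracted graph. By Eq.~\eqref{eq:length}, $\ell(J)\leq2M^\star$. Take $Q$ from (F2), and let $g_Q$ be the sum of the flows $g_K$ with $K\in Q$. Then $\omega(g_Q)\leq2\delta M^\star$.

The flow $f^\star-g_Q$ has divergence $b$ at the terminals of components outside $Q$, and $0$ elsewhere. If two of these terminals are connected in its support, then their images are connected in $J$, so they lie in the same $Y_i$. Assign each component of this support to the $Y_i$ containing its terminals of nonzero divergence, and discard the components that have none. Adding the flows $g_K$ with $K\in Q$ and $K\subseteq Y_i$ to those assigned to $Y_i$ gives a flow with divergence $b_i$. Hence
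\[
\sum_i\omega_i^\star\leq\omega(f^\star-g_Q)+\omega(g_Q)\leq\omega^\star+2\omega(g_Q).\qedhere
\]
\end{proof}

\subsection{Step 3 -- Find an exchange}

A connected plane graph has \emph{dual radius} at most $\rho$ if, from some face, every face can be reached by crossing at most $\rho$ edges.

\begin{lemma}\label{lem:dp}
Let $Z\subseteq G$ be a tree containing all terminals of $b_i$, and let $\rho\geq1$. In time $n^{\mathcal{O}(\rho)}$ we can compute a flow $g'$ with divergence $b_i$ and the following property. If $f$ has divergence $b_i$, and $Z\cup\supp f$ lies in a connected subgraph $U\subseteq G$ of dual radius at most $\rho$, then $\omega(g')\leq\omega(f)$.
\end{lemma}

\begin{proof}
Form a plane graph $\tilde G$ of maximum degree three by replacing each vertex $v$ by a path $P_v$, with one vertex for each incident edge, in cyclic order. For a subgraph $U$ of $G$, let $\tilde U$ consist of the edges of $U$ and the paths of its vertices. Set $t=3\rho+3$.

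Call an integer vector $\beta$ on $V(G)$ \emph{simple} if there are a set $\tilde B$ of at most $t$ vertices of $\tilde G$ and a union $A$ of components of $\tilde Z-\tilde B$ such that
\begin{itemize}
\item $|\beta(v)|\leq n$ if $P_v$ meets $\tilde B$;
\item $\beta(v)=b_i(v)$ if $P_v\subseteq A$;
\item $\beta(v)=0$ otherwise.
\end{itemize}
The forest $\tilde Z-\tilde B$ has at most $3t+1$ components, so there are $n^{\mathcal{O}(t)}$ simple vectors. The vector $b_i$ is one of them.

\emph{The algorithm.} We keep a table indexed by pairs $(\beta,B)$, where $\beta$ is simple and $B$ is a set of at most $t$ vertices of $G$. Among the flows with divergence $\beta$ found so far, the entry stores one that touches the fewest obstacles outside $B$. Initially we offer to the table every flow supported on at most one edge with absolute value at most $n$. In each of $9n$ rounds we offer the sum of every two stored flows. Stored values have $\mathcal{O}(n)$ bits. We return the entry $(b_i,\emptyset)$.

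\emph{Correctness.} Fix $f$ and $U$. By Lemma~\ref{lem:forest} we may assume that $f$ is a forest flow, and hence a sum of at most $n$ unit path flows. The graph $\tilde U$ has the same faces as $U$ and dual radius at most $\rho$, so it is $(\rho+1)$-outerplanar. By (F4), its edge set can be split recursively in two, down to single edges, so that every set $E$ arising in the process shares at most $t$ vertices with the remaining edges of $\tilde U$. Denote these shared vertices by $\tilde B_E$.

Let $f_E$ be the restriction of $f$ to $E$. Each component of $\tilde Z-\tilde B_E$, together with all its incident edges in $\tilde U$, lies either entirely inside $E$ or entirely outside it. Since $b_i$ vanishes outside $Z$, it follows that $\partial f_E$ is simple.

Let $B_E$ be the set of vertices $v$ touched by $f_E$ for which $P_v$ meets $\tilde B_E$. Let $I_E$ be the set of obstacles outside $B_E$ touched by $f_E$. We claim that if $E$ has height $h$ in the recursion, then after $h$ rounds the entry $(\partial f_E,B_E)$ touches at most $|I_E|$ obstacles outside $B_E$. This holds for single edges by the initialization.

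Suppose that $E$ splits into $E_1$ and $E_2$. If $v\in I_{E_1}$, then all edges of $\tilde U$ that meet $P_v$ lie in $E_1$. Hence $v\in I_E$, and $f_{E_2}$ does not touch $v$. The same holds with the indices exchanged. It follows that
\[
I_{E_1},\qquad I_{E_2},\qquad \bigl(\Omega\cap(B_{E_1}\cup B_{E_2})\bigr)\setminus B_E
\]
are disjoint subsets of $I_E$. By induction, the sum of the two stored flows touches, outside $B_E$, at most as many obstacles as these three sets contain. This proves the claim.

The graph $\tilde U$ has at most $9n$ edges, so the claim applies to its full edge set, for which $B_E=\emptyset$ and $|I_E|=\omega(f)$.
\end{proof}

\subsection{Step 4 -- Exchange until locally optimal}

Set $p=\lceil384/\varepsilon^2\rceil$ and $\rho=\lceil cp\rceil+1$, with $c$ from (F3). For each $i$, start with the restriction $g$ of $g^0$ to $Y_i$. Every component of $\supp g$ contains a terminal of $b_i$, so $Y_i\cup\supp g$ is connected. Choose a spanning tree $Z$ of this graph that contains $\supp g$, and apply Lemma~\ref{lem:dp}.

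If $\omega(g')<\omega(g)$, replace $g$ by the forest flow obtained from $g'$ by Lemma~\ref{lem:forest}, and repeat. There are at most $n$ repetitions.

\begin{lemma}\label{lem:local}
Let $g$ and $Z$ be the final flow and tree. Let $f$ be any forest flow with divergence $b_i$, and let $U=Z\cup\supp f$. Then
\[
\omega(g)\leq\omega(f)+\ell(U)/p .
\]
\end{lemma}

\begin{proof}
The graph $U$ is connected, because every component of $\supp f$ contains a terminal. If $U$ is a tree, then $f=g$. Assume otherwise.

Since $f-g$ is a circulation on the plane graph $U$, there is an integer function $h$ on the faces of $U$ such that the value of $f-g$ on each edge is $h(\text{left face})-h(\text{right face})$. Apply (F3) to the dual of $U$ with costs $\ell$. This partitions the faces into parts. Call an edge a \emph{border} if its two faces lie in different parts. The borders have total length at most $\ell(U)/p$.

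For a part $R$, let $f_R$ be $g$ plus the circulation defined by the face function $h\,\mathbf{1}_R$. Then $\partial f_R=b_i$. The flow $f_R$ agrees with $f$ on edges with both faces in $R$, and with $g$ on edges with neither face in $R$.

\emph{Each $f_R$ is covered by Lemma~\ref{lem:dp}.} Let $U_R$ consist of $Z$ and the boundaries of the faces in $R$. It contains $\supp f_R$. The boundary of each face of $U$ is connected and contains a cycle. That cycle uses an edge of $Z$, because $\supp f$ is a forest. Hence $U_R$ is connected and is not a tree.

The faces in $R$ remain faces of $U_R$. Deleting edges does not increase dual distances, so they remain within distance $cp$ of one another. Any other face of $U_R$ has a cycle on its boundary, and therefore an edge outside $Z$. By the definition of $U_R$, the other side of this edge is a face in $R$. Thus $U_R$ has dual radius at most $\rho$. Since the search stopped, $\omega(f_R)\geq\omega(g)$ for every $R$.

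\emph{Summing over the parts.} Fix an obstacle $v$ of $U$. Let $\chi(\cdot)\in\{0,1\}$ indicate whether a flow touches $v$, and let $c_v$ be the number of borders incident to $v$. We claim that
\begin{equation}\label{eq:vertex}
\sum_R\bigl(\chi(f_R)-\chi(g)\bigr)\leq\chi(f)-\chi(g)+c_v .
\end{equation}
If $c_v=0$, then all faces at $v$ lie in one part. Around $v$, the flow of that part agrees with $f$ and the flows of all other parts agree with $g$, so equality holds. If $c_v\geq1$, then the faces at $v$ lie in at most $c_v$ parts, and only these parts contribute. The left side is then at most $c_v(1-\chi(g))\leq c_v-\chi(g)$.

The sum of $c_v$ over all obstacles is the total length of the borders. Summing Eq.~\eqref{eq:vertex} over the obstacles therefore gives
\[
0\leq\sum_R\bigl(\omega(f_R)-\omega(g)\bigr)\leq\omega(f)-\omega(g)+\frac{\ell(U)}{p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exchange}(i)]
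Let $g_i$ be the final flow for $b_i$. Apply Lemma~\ref{lem:local} with a forest flow $f_i$ attaining $\omega_i^\star$. The corresponding graph $U_i$ lies in $Y_i\cup\supp g_i\cup\supp f_i$.

Both $\sum_i\omega(g_i)$ and $\sum_i\omega(f_i)$ are at most $\omega(g^0)$, and there are $2k$ terminals in all. Equation~\eqref{eq:length} and Lemma~\ref{lem:cluster} thus give
\[
\sum_i\ell(U_i)\leq\frac{12M^\star}{\delta}+12M^\star\leq\frac{24M^\star}{\delta}.
\]
The flow $g=\sum_ig_i$ is valid, and
\[
k+\omega(g)\leq M^\star+4\delta M^\star+\frac{24M^\star}{\delta p}\leq(1+\varepsilon)M^\star .
\]
Lemma~\ref{lem:flows}(b) yields the protocol. Each choice in Step 1 takes time $n^{\mathcal{O}(\rho)}=n^{\mathcal{O}(1/\varepsilon^2)}$. If $|S|=|T|$, there is only one choice.
\end{proof}

\section{Separation subroutine for an arbitrary surplus}\label{app:separation}

We adapt the separator construction of Lipton and Tarjan~\cite{Lipton1979}. We use their result that a vertex-weighted planar graph with a rooted spanning tree has two root paths whose removal leaves components each of at most $2/3$ of the total weight.

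\begin{proof}[Proof of Theorem~\ref{thm:exchange}(ii)]
An \emph{instance} is a planar graph with a set of obstacles and integer charges $b$ that vanish on the obstacles. A set $X$ of obstacles is \emph{feasible} if, after the other obstacles are deleted, every component has nonnegative total charge. Equivalently, some flow with $\partial f\leq b$ touches no obstacle outside $X$.

We start from $b=\mathbf{1}_{S\setminus T}-\mathbf{1}_{T\setminus S}$. For this instance, a feasible set $X$ yields a valid flow with $\omega\leq|X|$. Let $f^\star$ be an optimal valid forest flow, and let $X^\star$ be the set of obstacles it touches. Set $d=\lfloor\log_{3/2}n\rfloor+1$ and $q=\lceil2d/\varepsilon\rceil$.

The algorithm is recursive. It tries all possibilities for each guess below and keeps the smallest feasible set found. We analyze the correct guesses. Along them, the restriction of $f^\star$ shows that the remaining part of $X^\star$ is feasible in each instance. Components are treated separately, and instances without obstacles are checked directly.

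\emph{Choosing levels.} Consider a connected instance with $N\geq1$ obstacles, of which $x$ are in $X^\star$. Fix a root. The \emph{level} of a vertex is the smallest number of obstacles on a path from the root to it, endpoints included. Let $L_i$ be the set of obstacles of level $i$, so that $L_0=\emptyset$. Removing $L_i$ separates the vertices of level below $i$ from the rest.

Let $\mu$ be a median level of the obstacles. Guess the largest $i\leq\mu$ and the smallest $j\geq\mu$ such that $L_i$ and $L_j$ each contain at most $q$ obstacles of $X^\star$. Guess those obstacles and add them to the solution. Delete the other obstacles of $L_i\cup L_j$. At most $x/q$ levels lie strictly between $i$ and $j$.

\emph{Splitting the band.} The \emph{band} consists of the vertices with level in $[i,j)$ that are not in $L_i$. If it is nonempty, take a tree of paths from the root that realize the levels. For the purpose of choosing a separator, discard the vertices of level at least $j$ and contract everything preceding the band into the root. Apply the result of Lipton and Tarjan with unit weights on the obstacles of the band. The two paths contain at most $2x/q$ of these obstacles, and we add them to the solution.

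Within the band, the two paths form at most two connected sets. Contract each to a \emph{hub} carrying its total charge. The guessed obstacles of $L_i\cup L_j$ also become hubs. Hubs no longer count as obstacles, and there are at most $2q+2$ of them.

\emph{Recursing.} After the hubs are removed, every component has at most $2N/3$ obstacles. The components can therefore be divided into two groups with at most $2N/3$ obstacles each. Each group, together with a copy of every hub, forms a planar instance. Edges between hubs are placed in the first instance.

For each hub, guess the net outflow $z$ of $f^\star$ along the edges of the first instance, where $|z|\leq n^2$. Give the first copy charge $z$ and the second copy the rest of the charge of the hub. The restrictions of $f^\star$ then satisfy $\partial f\leq b$ in both instances. Conversely, for any guesses, flows satisfying this inequality in the two instances add up to one satisfying it in the contracted graph. Each hub represents a connected set whose obstacles are all in the solution, so the combined solution is feasible before contraction as well.

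\emph{Analysis.} The recursion has depth at most $d$, and instances at the same depth have disjoint sets of obstacles. The solution thus has at most $(1+2d/q)|X^\star|\leq(1+\varepsilon)\omega^\star$ obstacles. Each instance makes $n^{\mathcal{O}(q)}$ recursive calls, so the running time is $n^{\mathcal{O}(qd)}=n^{\mathcal{O}(\log^2n/\varepsilon)}$. Lemma~\ref{lem:flows}(b) yields the protocol.
\end{proof}

\end{document}
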